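\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{pthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}{Example}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}

\title[Superpotentials and PBW deformations]{Superpotentials and PBW deformations of Calabi-Yau algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{K} Karmazyn determines which PBW deformations of an $N$-Koszul Calabi-Yau quiver algebra come from inhomogeneous superpotentials, and shows that they are Calabi-Yau if $N=2$ and the relations acquire no linear terms. We give short proofs of both results, starting from the definitions. The classification comes down to one identity for the rotation of closed paths. The Calabi-Yau property is read off from the last differential of a resolution, and holds without either restriction.
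\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction}

This paper concerns quiver algebras whose relations are the derivatives of a single element. A superpotential of sign $\epsilon=\pm1$ on a quiver $Q$ is a linear combination $\Phi=\sum c_pp$ of closed paths with $c_{aq}=\epsilon c_{qa}$ for every arrow $a$. Deleting a path $p$ from the left gives the derivative $\delta_p\Phi$, and $\D(\Phi,k)$ is the quotient of $\C Q$ by the derivatives with $|p|=k$.

Every $N$-Koszul Calabi-Yau (CY) quiver algebra has this form for a homogeneous superpotential $\Phi_n$. This is due to Bocklandt, Schedler and Wemyss \cite{BSW}, and for one vertex to Dubois-Violette \cite{DV}. Karmazyn characterised the PBW deformations obtained by adding shorter paths to $\Phi_n$ \cite[Theorem 3.1.1]{K}, and proved that they are CY when $N=2$ and only constants are added to the relations \cite[Theorem 3.2.1]{K}. Berger and Taillefer had treated dimension three \cite{BT}. For quadratic algebras with one vertex, criteria for a deformation to be CY are given in \cite{B,WZ,HVZ}.

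The proofs in \cite{K} rest on the structure theorem of \cite{BSW} and on the PBW theorem of Berger and Ginzburg \cite{BG}. To these they add a coefficient computation for each direction of the classification, and an explicit isomorphism between a resolution and its dual. The proof below uses only basic homological algebra. It has four parts, which we list with their sources.

\begin{itemize}
\item We obtain $\Phi_n$ by evaluating Van den Bergh's duality \cite{VdB} on a few small bimodules. This reproves the implication of \cite[Theorems 6.2, 6.8]{BSW} that we need, without Koszul duals or self dual complexes. The interpretation of $1\otimes\Phi_n$ as a volume form is in \cite{DV}.
\item We prove the PBW property directly. The induction is that of \cite[Theorem 3.4]{BG}, which follows \cite{PP}; see also \cite{BrG}. Its longest part, the calculation with non-overlapping relations, is replaced by one inclusion of subspaces, and the list of Jacobi conditions is not needed.
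\item We pass between relations and potentials by the formulas of \cite{K}. Both directions of the classification then follow from the identity \eqref{key}, which says that the obstruction to lifting linear syzygies is the failure of rotation invariance.
\item We deform the Koszul resolution by a divided difference, as in the classical periodic resolution of $\C[X]/(f)$, and compute only the last cokernel of its dual. The reduction to this cokernel is used in \cite[Section 2]{HVZ} for $N=2$ and one vertex. Special cases of the deformed resolution appear there, in \cite[Section 5]{BG}, and in \cite{BT,K}.
\end{itemize}

\subsection{Main results}

Fix $N\ge2$, and put $\nu(2i)=iN$ and $\nu(2i+1)=iN+1$.

\medskip
1) The classification. The terms \emph{$k$-coherent} and \emph{zeroPBW} come from \cite{K} and are recalled in Definitions \ref{coherent} and \ref{zero}.

\begin{pthm}[Theorem \ref{main}]
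Let $A=\C Q/(R)$ be $N$-Koszul and $d$-CY, and put $n=\nu(d)$ and $k=n-N$. Then $A=\D(\Phi_n,k)$ for a homogeneous superpotential $\Phi_n$ of degree $n$, and $\Phi'\mapsto\D(\Phi',k)$ is a bijection from the $k$-coherent superpotentials $\Phi'=\Phi_n+\phi_{n-1}+\dots+\phi_k$ to the zeroPBW deformations of $A$.
\end{pthm}

The hypotheses on $A$ are those of \cite[Theorem 3.1.1]{K}. If $N=2$ or $d\le3$ then $k=d-2$, so that $A$ is $(n-k)$-Koszul and $(k+2)$-CY in the notation used there. Our formulation differs from the printed one in three respects, and the Appendix shows that the statement is false without each change.
\begin{itemize}
\item For $d=2$ the zeroPBW condition is read as the absence of linear terms, as it is in the proof of \cite[Theorem 3.2.2]{K}.
\item The superpotential whose existence is asserted has sign $(-1)^{d-1}$. This equals the sign $(-1)^{n-1}$ of \cite{K} when $N$ is even. We prove the bijection for either sign.
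\item For $N>2$ and $d>3$ the degree is $\nu(d)$ rather than $N+d-2$.
\end{itemize}

2) The CY property. This contains \cite[Theorem 3.2.1]{K}, and for $d=3$ it is \cite[Theorem 3.6]{BT}.

\begin{pthm}[Theorem \ref{CY}]
Every zeroPBW deformation of an $N$-Koszul, $d$-CY algebra $\C Q/(R)$ is $d$-CY.
\end{pthm}

The application to symplectic reflection algebras in \cite[Section 4]{K} is deduced from these two theorems by Morita equivalence. We do not repeat that deduction.

\subsection{Contents}\mbox{}

Section 2: Notation, two consequences of the Koszul property, and the construction of $\Phi_n$.

Section 3: The PBW lemma and the two theorems.

Appendix: Three examples explaining the formulation of Theorem \ref{main}. They are not used in the proofs.

\section{Preliminaries}

We fix notation and prove the facts about the undeformed algebra that Section 3 requires.

\subsection{Quivers and Superpotentials}

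Let $Q$ be a finite quiver with vertices $Q_0$ and arrows $Q_1$, and let $T=\C Q$. We identify vertices with trivial paths, so a path $p$ with head $h(p)$ and tail $t(p)$ satisfies $p=h(p)\,p\,t(p)$. The letters $e$ and $a$ always denote a vertex and an arrow.

Let $V^m$ be the span of the paths of length $m$, and put $S=V^0$, $V=V^1$ and $F^m=\bigoplus_{j\le m}V^j$. For $m<0$ both $V^m$ and $F^m$ are zero. Unadorned tensor products are over $S$. Since $S$ is semisimple, multiplication identifies $X\otimes Y$ with $XY$ for sub-bimodules $X\subset V^m$ and $Y\subset T$. Equalities between algebras are equalities of quotients of $T$.

The left and right derivatives by a path $p$ are the linear maps with $\delta_p(pq)=q$ and $(qp)\delta'_p=q$ that vanish on all other paths. We put $\delta_0=0$. If every path occurring in $x$ has length at least $k$ then
\begin{equation}\label{expand}
x=\sum_{|p|=k}p\,\delta_px .
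\end{equation}

\begin{defn}
Fix $\epsilon=\pm1$. The \emph{rotation} $\tau$ is the linear operator on the span of the closed paths with $\tau(aq)=\epsilon\,qa$ and $\tau(e)=e$. A \emph{superpotential of sign $\epsilon$} is an element $\Phi$ of this span with $\tau\Phi=\Phi$, or equivalently with $\delta_a\Phi=\epsilon\,\Phi\delta'_a$ for all $a$. Its \emph{degree} $n$ is the greatest length of a path occurring in it. We write $\W_j(\Phi)$ for the span of the $\delta_p\Phi$ with $|p|=n-j$, and $\D(\Phi,k)=T/(\W_{n-k}(\Phi))$.
\end{defn}

Each $\W_j(\Phi)$ is an $S$-bimodule, because $\delta_p\Phi\in t(p)\,T\,h(p)$.

\subsection{Calabi-Yau algebras}

For an algebra $A$ put $A^e=A\otimes_\C A^{op}$. The dual $M^\vee=\Hom_{A^e}(M,A\otimes_\C A)$ of a bimodule is formed with the outer action on $A\otimes_\C A$. It is a bimodule through the inner action $x(b\otimes c)y=by\otimes xc$.

\begin{defn}
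For $d\ge2$, an algebra $A$ is \emph{$d$-CY} if it has a finite resolution by finitely generated projective bimodules and $\RHom_{A^e}(A,A^e)\cong A[-d]$.
\end{defn}

Write $H_i(M)=\Tor_i^{A^e}(M,A)$ and $H^i(M)=\Ext^i_{A^e}(A,M)$. Thus $H^0(M)$ consists of the elements of $M$ that commute with $A$. If $A$ is $d$-CY then $\RHom_{A^e}(A,M)\cong\RHom_{A^e}(A,A^e)\otimes^{\mathbf L}_{A^e}M\cong A[-d]\otimes^{\mathbf L}_{A^e}M$, so
\begin{equation}\label{duality}
H^i(M)\cong H_{d-i}(M)\qquad\text{naturally in }M .
\end{equation}

\subsection{Koszul Algebras}

Let $R\subset V^N$ be a sub-bimodule, $I=\bigoplus I_m$ the ideal it generates, and $A=T/I$. Put
\[
K_m=\bigcap_{i+j=m-N}V^iRV^j\quad(m\ge N),\qquad K_m=V^m\quad(m<N).
\]
For any quotient $B$ of $T$ and $m\ge1$, define bimodule maps $\lambda,\rho\colon B\otimes V^m\otimes B\to B\otimes V^{m-1}\otimes B$ by
\[
\lambda(1\otimes w\otimes1)=\sum_a a\otimes\delta_aw\otimes1,\qquad
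\rho(1\otimes w\otimes1)=\sum_a1\otimes w\delta'_a\otimes a .
\]
They commute, and they send $B\otimes K_m\otimes B$ into $B\otimes K_{m-1}\otimes B$.

\begin{defn}
The \emph{Koszul complex} $C$ has terms $C_i=A\otimes K_{\nu(i)}\otimes A$. Its differential $\partial_i\colon C_i\to C_{i-1}$ is $\lambda-\rho$ for odd $i$ and $\sum_{s+t=N-1}\lambda^s\rho^t$ for even $i$. The algebra $A$ is \emph{$N$-Koszul} if $C$, augmented by multiplication, is a resolution of $A$.
\end{defn}

The following facts are standard; compare \cite[Section 2]{BG} and \cite[Section 2]{BM}. The second is trivial for $N=2$, and is used only for Theorem \ref{CY}.

\begin{lem}\label{syz}
If $A$ is $N$-Koszul then
\begin{itemize}
\item[1.] $RT\cap VI=RI+K_{N+1}T$;
\item[2.] $RV^j\cap V^jR=K_{N+j}$ for $0\le j<N$.
\end{itemize}
\end{lem}

\begin{proof}
1. The resolution $C\to A$ splits as a complex of left modules, so $S\otimes_AC$ is a resolution of $S$. Its exactness at $R\otimes A=RT/RI$, which maps to $V\otimes A=VT/VI$, is the assertion.

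2. Let $1\le j<N$. As $RI$ is zero in degree $N+j$, part 1 gives $RV^j\cap V^jR\subset K_{N+1}V^{j-1}\subset VRV^{j-1}$. Hence $RV^j\cap V^jR=RV^j\cap V(RV^{j-1}\cap V^{j-1}R)$, which is $K_{N+j}$ by induction on $j$.
\end{proof}

\subsection{Superpotentials and Higher Order Derivations}

\begin{lem}\label{top}
Let $A$ be $N$-Koszul and $d$-CY, and put $n=\nu(d)$ and $k=n-N$. Then $K_{\nu(i)}=0$ for $i>d$, and $N=2$ if $d$ is even. There is a superpotential $\Phi\in K_n$ of sign $(-1)^{d-1}$ with the following properties.
\begin{itemize}
\item[1.] $K_{\nu(i)}=\W_{\nu(i)}(\Phi)$ for $0\le i\le d$. In particular $A=\D(\Phi,k)$.
\item[2.] The elements $e\Phi$ form a basis of $K_n$, and the $\delta_a\Phi$ form a basis of $K_{n-1}=K_{\nu(d-1)}$.
\item[3.] If $\Psi\in V^n$ is a superpotential of either sign with $A=\D(\Psi,k)$, then $\W_j(\Psi)=\W_j(\Phi)$ for all $j$.
\end{itemize}
\end{lem}

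\begin{proof}
We compute both sides of \eqref{duality} with $C$, for three kinds of bimodule $M$.

\emph{The top term.} If the arrows act as zero on $M$ then all differentials vanish. The choice $M=S\otimes_\C S$ gives $K_{\nu(i)}=0$ for $i>d$, together with $\dim K_n=|Q_0|$ and $\dim K_{\nu(d-1)}=|Q_1|$. For $M=S=\bigoplus\C e$, let $\Phi\in H_d(S)=\bigoplus eK_ne$ correspond to $1\in H^0(S)$. By naturality every $e\Phi$ is nonzero, so these elements form a basis of $K_n$. In particular $Q$ has an arrow.

\emph{Rotation invariance.} For $z\in\C$ let $M_z$ be $A/A_{\ge2}=S\oplus V$, with the right action of each arrow multiplied by $z$. The element $1\in H^0(S)$ lifts to $H^0(M_z)$ exactly when $z=1$. The differential kills $V\otimes_{S^e}K_n$, so $\Phi$ lifts to $H_d(M_z)$ exactly when $1\otimes\Phi\in M_z\otimes_{S^e}K_n$ is a cycle. If $d$ were even and $N>2$, then $\partial_d$ would move at least two arrows into $M_z$, and $1\otimes\Phi$ would be a cycle for every $z$. This case is therefore impossible, so $\nu(d-1)=n-1$ and $\partial_d=\lambda+(-1)^d\rho$. For $z=1$ the cycle condition reads
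\[
\sum_a a\otimes\bigl(\delta_a\Phi+(-1)^d\,\Phi\delta'_a\bigr)=0 .
\]
As $\Phi$ consists of closed paths, this says that $\Phi$ is a superpotential of sign $(-1)^{d-1}$.

\emph{Generation.} Let $M=A\otimes_\C S$ and $0\le i<d$. Then $M\otimes_{A^e}C\cong S\otimes_AC$ is a resolution, so $H^i(M)=0$. Suppose that the left derivatives of elements of $K_{\nu(i+1)}$ do not span $K_{\nu(i)}$. Then some nonzero $S$-bimodule map $K_{\nu(i)}\to S\otimes_\C S\subset M$ kills all of them. This map is a cocycle, because arrows act as zero on the right of $M$. It is not a coboundary, because coboundaries take values in $A_{\ge1}\otimes_\C S$. This contradiction proves 1 by descending induction on $i$, and 2 follows by counting dimensions.

For 3, we have $\Psi\in V^kR$ by \eqref{expand}, and rotating gives $\Psi\in K_n$. If $e\Psi=0$ then no path occurring in $\Psi$ visits $e$, so $eR=0$, contradicting $0\ne e\Phi\in eRV^k$. Thus each $e\Psi$ is a nonzero multiple of $e\Phi$.
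\end{proof}

\subsection{PBW deformations}

\begin{defn}
Let $P\subset F^N$ be a sub-bimodule whose projection to $V^N$ is $R$, and let $J=(P)$. Filter $\A=T/J$ by path length. Then $\A$ is a \emph{PBW deformation} of $A$ if the natural surjection $A\to\gr\A$ is bijective. Equivalently, the top degree component of every nonzero element of $J$ lies in $I$.
\end{defn}

A \emph{lifting} of $R$ is a bimodule map $\iota=\iota_0+\dots+\iota_N\colon R\to F^N$, with $\iota_j(R)\subset V^j$, such that $\iota_N$ is the inclusion. For a PBW deformation $J\cap F^{N-1}=0$, and hence $P=J\cap F^N=\iota(R)$ for a unique lifting. To any lifting we attach the map
\[
\psi=\iota\otimes1-1\otimes\iota\colon\ K_{N+1}=RV\cap VR\longrightarrow F^N .
\]
In the notation of \cite{K}, $\theta_j=-\iota_j$ for $j<N$, and $\psi(\theta_j)$ is the component of $\psi$ in $V^{j+1}$.

\section{Main results}

Throughout this section $A=T/(R)$ is $N$-Koszul and $d$-CY, $n=\nu(d)$, and $k=n-N$.

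\begin{defn}\label{coherent}
An element $\Phi'=\Phi_n+\phi_{n-1}+\dots+\phi_k$, with $\Phi_n\in V^n$ and $\phi_j\in V^j$, is \emph{$k$-coherent} if every linear relation among the $\delta_p\Phi_n$ with $|p|=k$ also holds among the $\delta_p\Phi'$.
\end{defn}

\begin{defn}\label{zero}
A PBW deformation of $A$ is \emph{zeroPBW} if $\psi(\theta_{N-1})=0$. When $d=2$ this is vacuous, since $N=2$ and $K_3=0$, and we require $\theta_1=0$ instead.
\end{defn}

\begin{lem}\label{pbw}
A lifting $\iota$ has $\psi=0$ if and only if $T/(\iota(R))$ is a PBW deformation of $A$ with $\psi(\theta_{N-1})=0$.
\end{lem}

\begin{proof}
Put $P=\iota(R)$ and $J=(P)$. For a PBW deformation with $\psi(\theta_{N-1})=0$, the image of $\psi$ lies in $J\cap F^{N-1}=0$.

Conversely let $\psi=0$, and put $J_m=\sum_{i+j\le m-N}V^iPV^j$. These spaces exhaust $J$, and the projection of $J_m\subset F^m$ to $V^m$ is $I_m$. So it suffices to prove $J_m\cap F^{m-1}\subset J_{m-1}$. This is trivial for $m<N$, and we use induction on $m$. Write
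\[
J_m=PV^{m-N}+L,\qquad L=VJ_{m-1}+J_{m-1}.
\]
By induction $L\cap F^{m-1}=V(J_{m-1}\cap F^{m-2})+J_{m-1}=J_{m-1}$. It remains to show that every $x\in J_m\cap F^{m-1}$ lies in $L$.

Choose $y\in RV^{m-N}$ with $x\in(\iota\otimes1)(y)+L$. Comparing components of degree $m$ gives $y\in VI$, so $y\in RI_{m-N}+K_{N+1}V^{m-N-1}$ by Lemma \ref{syz}(1). The map $\iota\otimes1$ sends the first summand to
\[
PI_{m-N}\subset PJ_{m-N}+PF^{m-N-1}\subset L .
\]
Since $\psi=0$, it sends the second into $VPV^{m-N-1}\subset L$. Hence $x\in L$.
\end{proof}

\subsection{Deformations of superpotential algebras}

\begin{thm}\label{main}
There is a homogeneous superpotential $\Phi_n$ of degree $n$ and sign $(-1)^{d-1}$ with $A=\D(\Phi_n,k)$.

Let $\Phi_n$ be any homogeneous superpotential of degree $n$ with $A=\D(\Phi_n,k)$, of sign $\epsilon=(-1)^{d-1}$ or $\epsilon=(-1)^{n-1}$. Then $\Phi'\mapsto\D(\Phi',k)$ is a bijection from the $k$-coherent superpotentials $\Phi'=\Phi_n+\phi_{n-1}+\dots+\phi_k$ of sign $\epsilon$ to the zeroPBW deformations of $A$.
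\end{thm}

\begin{proof}
Existence is part of Lemma \ref{top}. By \eqref{expand}, the formulas
\begin{equation}\label{dict}
\Phi'=\sum_{|p|=k}p\,\iota(\delta_p\Phi_n),\qquad\iota(\delta_p\Phi_n)=\delta_p\Phi'\quad(|p|=k)
\end{equation}
are inverse bijections between liftings $\iota$ and $k$-coherent combinations of closed paths $\Phi'=\Phi_n+\phi_{n-1}+\dots+\phi_k$. Indeed, coherence says that $\iota$ is well defined, and closedness says that it is a bimodule map. Moreover $\iota(R)$ is the span of the $\delta_p\Phi'$. We must show that $\iota$ defines a zeroPBW deformation exactly when $\tau\Phi'=\Phi'$.

Let $d\ge3$, so that $k\ge1$. If $|q|=k-1$ and $x$ is a combination of closed paths of length at least $k$, then
\[
\delta_qx=\sum_aa\,\delta_{qa}x,\qquad\delta_q\tau x=\epsilon\sum_a(\delta_{aq}x)\,a .
\]
For $x=\Phi_n=\tau\Phi_n$ these express $\delta_q\Phi_n$ as an element of $VR$ and of $RV$. Applying $\iota$ to the factor $R$ replaces $\Phi_n$ by $\Phi'$ on each right hand side. Therefore
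\begin{equation}\label{key}
\psi(\delta_q\Phi_n)=\delta_q(\tau\Phi'-\Phi').
\end{equation}
The $\delta_q\Phi_n$ span $K_{N+1}$ by Lemma \ref{top}, and $\tau\Phi'-\Phi'$ is determined by its derivatives $\delta_q$ by \eqref{expand}. So $\psi=0$ if and only if $\tau\Phi'=\Phi'$, and Lemma \ref{pbw} concludes.

If $d=2$ then $K_{N+1}=0$, so every lifting gives a PBW deformation by Lemma \ref{pbw}. Here $n=2$, $\epsilon=-1$ and $\tau\Phi'-\Phi'=-2\phi_1$, which vanishes exactly when $\theta_1=0$.
\end{proof}

\subsection{CY property of deformations}

In the case treated in \cite{K}, where $N=2$ and $\theta_1=0$, the resolution below has the undeformed differentials $\lambda\pm\rho$, and Step 1 amounts to the equation $\lambda^2=\rho^2$. In general $\lambda$ and $\rho$ are roots of the same polynomial, and we use its divided difference.

\begin{thm}\label{CY}
Every zeroPBW deformation $\A$ of $A$ is $d$-CY.
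\end{thm}

\begin{proof}
\emph{Step 1: a complex.} For $m\ge N$ we may apply $\iota_j$ to any $N$ consecutive factors of an element of $K_m$. As $\psi=0$, adjacent positions give the same result. So all positions give one map $\iota_j\colon K_m\to V^{m-N+j}$, which we extend to a bimodule map on $\A\otimes K_m\otimes\A$. For $m>N$ it commutes with $\lambda$ and with $\rho$, as we see by applying it at the opposite end. Since $\iota(R)$ vanishes in $\A$, the leftmost and rightmost positions give
\[
\sum_{j=0}^N\lambda^j\iota_j=0=\sum_{j=0}^N\rho^j\iota_j .
\]
Put $\CC_i=\A\otimes K_{\nu(i)}\otimes\A$, and define
\[
\partial_i=\lambda-\rho\quad(i\text{ odd}),\qquad
\partial_i=\sum_{j=1}^N\ \sum_{s+t=j-1}\lambda^s\rho^t\iota_j\quad(i\text{ even}).
\]
The composite of two consecutive maps is $\sum_j(\lambda^j-\rho^j)\iota_j=0$.

To see that $\partial_i$ lands in $\CC_{i-1}$, we check that $\iota_j(K_m)\subset K_{m-N+j}$ when $m=N$ or $m\ge2N$. This is clear if $m=N$ or $j=N$. Otherwise the two extreme positions and Lemma \ref{syz}(2) give
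\begin{equation}\label{lands}
\iota_j(K_m)\subset K_{m-N}V^j\cap V^jK_{m-N}\subset K_{N+j}V^{m-2N}\cap V^jK_{m-N}=K_{m-N+j}.
\end{equation}

\emph{Step 2: exactness.} Filter $\CC_i$ by total path length, and filter $\CC_i^\vee=\Hom_{S^e}(K_{\nu(i)},\A\otimes_\C\A)$ by the total length of the values minus $\nu(i)$. The terms of $\partial_i$ with $j<N$ lower these filtrations. Since $\gr\A=A$ and $S$ is semisimple, the associated graded complexes of $\CC\to\A$ and $\CC^\vee$ are $C\to A$ and $C^\vee$. The filtrations are exhaustive and bounded below, so exactness at any term lifts, by repeatedly subtracting a boundary with the same leading term. Hence $\CC$ is a finite resolution of $\A$ by finitely generated projective bimodules, and $\CC^\vee$ is exact except at its last term $\CC_d^\vee$.

\emph{Step 3: the last cokernel.} Take $\Phi$ as in Lemma \ref{top}, and let $\Phi'$ be the superpotential of $\A$ given by Theorem \ref{main}. If $d$ is even then $N=2$, $n=d$ and $\partial_d=\lambda+\rho+\iota_1$. In that case $\iota_1(\Phi)=\phi_{n-1}$ by \eqref{dict}, and this is zero because $\phi_{n-1}=\tau^{n-1}\phi_{n-1}=-\phi_{n-1}$. So for either parity of $d$,
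\[
\partial_d(1\otimes\Phi\otimes1)=\sum_a\bigl(a\otimes\delta_a\Phi\otimes1-1\otimes\delta_a\Phi\otimes a\bigr).
\]
We use the bases in Lemma \ref{top}(2). Define $u\in\CC_d^\vee$ by $u(e\Phi)=e\otimes_\C e$. Then $x\otimes y\mapsto xuy$ is an isomorphism $\A\otimes\A\to\CC_d^\vee$. The bimodule $\CC_{d-1}^\vee$ is generated by the maps $f_a$ that send $\delta_a\Phi$ to $t(a)\otimes_\C h(a)$ and the other basis elements to zero. The displayed formula gives $f_a\circ\partial_d=ua-au$. Consequently
\[
\Ext^d_{\A^e}(\A,\A^e)\cong\frac{\A\otimes\A}{\langle\,1\otimes a-a\otimes1:a\in Q_1\rangle}=\A\otimes_\A\A\cong\A .\qedhere
\]
\end{proof}

\appendix
\section{Dimension two, signs and degrees}

These examples show that the three adjustments described in the Introduction are necessary.

\begin{exa}[Dimension two]
For $A=\C[x,y]$ we have $K_3=0$. The relation $xy-yx-x$ therefore gives a PBW deformation with $\psi(\theta_1)=0$. It is not a superpotential, because $\tau x=-x$.
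\end{exa}

\begin{exa}[The sign]
The Yang-Mills algebra $\C\langle x,y\rangle/([x,[x,y]],[y,[x,y]])$ is $3$-Koszul \cite[Theorem 1]{CD} and $3$-CY \cite[Proposition 4.5]{BT}. Here $n=4$ and $k=1$. By Lemma \ref{top}, every superpotential of degree $4$ presenting it is a scalar multiple of one of sign $+1$. So none has sign $(-1)^{n-1}=-1$.
\end{exa}

\begin{exa}[The degree]
Let $U=\C^{16}$ and $B=T_\C(U)/(\Lambda^5U)$. By \cite[Theorem 1.1]{BM}, $B$ is $5$-Koszul and AS-Gorenstein. Its global dimension is $7$, as $\nu(7)=16$. For such an algebra $\Ext^i_{B^e}(B,B^e)$ vanishes unless $i$ is the global dimension \cite[Lemma 1.2]{HVZ}.

Let $A=B\rtimes\{\pm1\}$, where $-1$ acts on $U$ by negation. Its quiver has vertices $e_0,e_1$ and sixteen arrows in each direction, and $K_m=e_0\Lambda^mU\oplus e_1\Lambda^mU$ for $m\ge5$. As complexes of vector spaces, $C$ and $C^\vee$ each consist of two copies of the corresponding complex for $B$. If $v$ spans $\Lambda^{16}U$, then $\Phi=(e_0-e_1)v$ is a superpotential of sign $+1$, and the $e\Phi$ and $\delta_a\Phi$ are bases of $K_{16}$ and $K_{15}$. The cokernel computation in Step 3 above now shows that the $5$-Koszul algebra $A$ is $7$-CY.

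The numbering of \cite{K} would require a superpotential $\Psi$ of degree $10$ and sign $-1$ with $A=\D(\Psi,5)$. One exists: for a nondegenerate $\omega\in\Lambda^2U$, contraction with $\omega^5$ is a bijection $\Lambda^5U^*\to\Lambda^5U$, by the Lefschetz isomorphism $\Lambda^5U^*\cong\Lambda^{11}U^*$. Any such $\Psi$ lies in $K_{10}$, and at each vertex its contraction map $\Lambda^5U^*\to\Lambda^5U$ is surjective, hence injective. So $\Psi+\phi_8$ is a $5$-coherent superpotential for every $\phi_8\in\Lambda^8U$, and the resulting maps $\iota_3$ form a space of dimension $\binom{16}{8}=12870$.

On the other hand, for a zeroPBW deformation the map $\iota_3$ is determined by $\iota_3(\Phi)$. By \eqref{lands} this lies in $K_{14}$, which has dimension $240$. Thus the algebras $\D(\Psi+\phi_8,5)$ are not all zeroPBW deformations.
\end{exa}

\end{document}
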